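\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\def\cQ{\mathcal{Q}}
\def\cG{\mathcal{G}}
\def\ep{\varepsilon}
\def\wh{\widehat}
\newtheorem{df}{Definition}[section]
\newtheorem{theo}[df]{Theorem}
\newtheorem{remark}[df]{Remark}
\newtheorem{lem}[df]{Lemma}

\begin{document}

\title[Betti Numbers and $k$-Positive Curvature Operator]{The Betti Numbers of $n$-Manifolds with $k$-Positive Curvature Operator for $k\geq n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second Betti number of a closed $n$-manifold with $(\frac{7n}{4}-6)$-positive curvature operator vanishes for $n\geq 8$, and we determine the possible Betti numbers of closed manifolds with $n$-positive curvature operator for $n\geq 80$.
\end{abstract}

\maketitle

\section{Introduction}
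The Bochner technique turns a lower bound on the curvature operator into the vanishing of Betti numbers. A curvature operator with eigenvalues $r_1\leq r_2\leq\cdots$ is called $k$-positive if
$$r_1+\cdots+r_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,r_{\lfloor k\rfloor+1}>0\,,$$
a condition which weakens as $k$ grows. Extending a theorem of D.~Meyer \cite{Mey}, P.~Petersen and M.~Wink \cite{PW} proved that a closed $n$-manifold with $(n-p)$-positive curvature operator, $1\leq p\leq n/2$, has $b_p=0$. Recently Wink \cite{Wi} obtained vanishing theorems under $(n-p+\epsilon)$-positivity. At $k=n$ new manifolds appear: $S^1\times S^{n-1}$ is $n$-positive, and $n$-positivity is preserved by connected sums \cite{Hoe}, so that $b_1$ can be arbitrary. Petersen and Wink asked whether simply connected manifolds with large $b_2$ already occur for $k=n-1$. We show that for $n\geq 8$ they do not, and that $b_2$ still vanishes well beyond the value $k=n$.

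\begin{theo}\label{th1}
Let $M$ be a closed Riemannian manifold of dimension $n\geq 8$. If the curvature operator of $M$ is $\big(\frac{7n}{4}-6\big)$-positive, then $b_2(M)=0$.
\end{theo}

In high dimensions, the connected sums of copies of $S^1\times S^{n-1}$ then account for all the Betti numbers that $n$-positivity allows.

\begin{theo}\label{th2}
Let $M$ be a closed Riemannian manifold of dimension $n\geq 80$ with $n$-positive curvature operator. Then $b_p(M)=0$ for $2\leq p\leq n-2$. Hence the sequences of Betti numbers of such manifolds, when connected and orientable, are exactly
$$(1,b,0,\ldots,0,b,1)\,,\qquad b=0,1,2,\ldots$$
\end{theo}

\begin{remark}
The product $S^2\times S^{n-2}$ is $k$-positive for every $k>2n-4$. So the best value of $k$ in Theorem~\ref{th1} lies between $\frac{7n}{4}-6$ and $2n-4$. We do not determine it, and we do not claim that the restrictions on $n$ are optimal.
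\end{remark}

\begin{remark}
Theorem~\ref{th1} cannot come from the positivity of the Weitzenb\"ock operator. Let $\omega_1,\omega_2,\omega_3$ be an orthonormal basis of the self-dual $2$-forms of $\mathbb{R}^4\subset\mathbb{R}^n$. The algebraic curvature operator
$$\mathrm{Id}+t\,(2\,\omega_1\otimes\omega_1-\omega_2\otimes\omega_2-\omega_3\otimes\omega_3)\,,\qquad 1\leq t\leq n\,,$$
is $k$-positive for all $k>2t$, while its Weitzenb\"ock form takes the value $2(n-2)-4t$ at $\omega_1$. Thus positivity fails as soon as $k>n-2$. Our proof uses instead an integral identity of degree four in the harmonic form, which involves its stress tensor.
\end{remark}

\section{The Weitzenb\"ock Operator and the Stress Tensor of a Harmonic Form}

This section fixes the notation and collects some classical facts. Let $V=\mathbb{R}^n$, with orthonormal basis $(e_i)$. We identify the $2$-form $\sum_{i<j}\xi_{ij}\,e_i\wedge e_j$ with the skew matrix $(\xi_{ij})$, so that $\langle\xi,\zeta\rangle=\frac12\tr(\xi^T\zeta)$. For a symmetric matrix $S$ we put $\|S\|^2=\tr S^2$. Let $\ep(v)$ and $\iota(v)$ be the exterior and interior products by $v$, and let $\ep_i=\ep(e_i)$, $\iota_i=\iota(e_i)$. A matrix $Z$ acts on $\Lambda^*V$ by the derivation
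$$\wh Z=\sum_{i,j}Z_{ij}\,\ep_i\iota_j\,.$$
The map $Z\mapsto\wh Z$ preserves brackets and adjoints.

Quadratic forms on $\Lambda^2V$ are identified with symmetric operators, and two of them are paired by $\langle R,Q\rangle=\tr(RQ)$. If $R=\sum_a r_a\,\xi_a\otimes\xi_a$, with $(\xi_a)$ an orthonormal basis of $\Lambda^2V$, we set
$$\Ric(R)=\sum_a r_a\,\xi_a\xi_a^T\,,\qquad K(R)=-\sum_a r_a\,\wh\xi_a^{\;2}\,.$$
Both expressions are linear in $R$, and both are nonnegative if $R\geq 0$. We write $R=R_+-R_-$ for the decomposition into positive and negative parts. We call $R$ a curvature operator if it satisfies the first Bianchi identity. In that case
\begin{equation}\label{bianchi}
R(\zeta)=\sum_a r_a\,\xi_a\,\zeta\,\xi_a^T\qquad\mbox{for all }\zeta\in\Lambda^2V\,.
\end{equation}
On a Riemannian manifold with curvature operator $R$, normalized so that the unit sphere has $R=\mathrm{Id}$, the Ricci tensor is $\Ric(R)$ and the Hodge Laplacian is $\nabla^*\nabla+K(R)$, see \cite{PW}. On $\Lambda^pV$, the operator $K(\mathrm{Id})$ is the Casimir operator of $\mathfrak{so}(n)$, equal to $p(n-p)$.

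If $R$ is $k$-positive, then $\mu=r_{\lfloor k\rfloor+1}$ satisfies
\begin{equation}\label{kpos}
\mu>0\,,\qquad \tr(R-\mu\,\mathrm{Id})_-<k\,\mu\,.
\end{equation}
For $\cQ\geq 0$ with largest eigenvalue $\lambda_{\max}(\cQ)$, one has
$$\langle R,\cQ\rangle\geq\mu\tr\cQ-\lambda_{\max}(\cQ)\,\tr(R-\mu\,\mathrm{Id})_-\,.$$
This gives the principle used in \cite{PW}:
\begin{equation}\label{weight}
\mbox{if }\;\cQ\geq 0\,,\;\cQ\neq 0\;\mbox{ and }\;\tr\cQ\geq k\,\lambda_{\max}(\cQ)\,,\;\mbox{ then }\;\langle R,\cQ\rangle>0\,.
\end{equation}

Now let $\omega$ be a real harmonic $p$-form on a closed manifold $M$. Put
$$T_{jk}=\langle\iota_j\omega,\iota_k\omega\rangle\,,\qquad X_k=\langle\omega,\nabla_k\omega\rangle\,.$$
The eigenvalues $\tau_1,\ldots,\tau_n$ of $T$ lie in $[0,|\omega|^2]$ and have sum $p\,|\omega|^2$. Since $\omega$ is coclosed and closed,
$$(\dv T)_k=\sum_j\langle\omega,\ep_j\iota_k\nabla_j\omega\rangle=X_k-\langle\omega,\iota_k d\omega\rangle=X_k\,.$$
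This is the conservation law for the stress tensor, cf.~\cite{BaE}. Let $Q_T(\xi)=\frac12\|[\xi,T]\|^2$. In an eigenbasis of $T$, this form is diagonal, with eigenvalue $(\tau_i-\tau_j)^2$ on $e_i\wedge e_j$. The Ricci identity and an integration by parts give the formula of M.~Berger and D.~Ebin \cite{BE}:
$$\int_M\Big(|\dv T|^2-\sum_{i,j,k}\nabla_iT_{jk}\nabla_jT_{ik}\Big)=\int_M\sum_{i<j}\sec(e_i,e_j)\,(\tau_i-\tau_j)^2=\int_M\langle R,Q_T\rangle\,.$$
Multiply it by a constant $\gamma$, and add the equation $\nabla^*\nabla\omega+K(R)\,\omega=0$ integrated against a smooth $p$-form $Y$. The result is
\begin{equation}\label{int}
\int_M\big(\langle R,\cQ\rangle+\cG\big)=0\,,
\end{equation}
where
\begin{align*}
\cQ(\xi)&=\langle\wh\xi\omega,\wh\xi Y\rangle+\gamma\,Q_T(\xi)\,,\\
\cG&=\langle\nabla\omega,\nabla Y\rangle+\gamma\,\Big(\sum_{i,j,k}\nabla_iT_{jk}\nabla_jT_{ik}-|X|^2\Big)\,.
\end{align*}
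We shall take for $Y$ a homogeneous cubic polynomial in $\omega$. Then $\cQ$ and $\cG$ vanish at the zeros of $\omega$, and they are multiplied by $c^4$ when $\omega$ is multiplied by a constant $c$. So in pointwise estimates we may assume that $|\omega|=1$ at the point considered.

\section{Proof of Theorem~\ref{th1}}

Let $\omega$ be a harmonic $2$-form, viewed as a skew matrix, so that $T=-\omega^2$. In (\ref{int}) we choose
$$Y=\alpha\,|\omega|^2\,\omega-\beta\,\omega^3\,,\qquad\alpha=\tfrac{3}{10}\,,\quad\beta=\tfrac{7}{10}\,,\quad\gamma=1\,,$$
where $\omega^3$ is the matrix cube. Fix a point at which $|\omega|=1$. Let $(v_a)$ be a unitary basis of the complexified tangent space with $\omega v_a=\sqrt{-1}\,\lambda_a v_a$. We take it to consist of a real basis of $\ker\omega$ and of conjugate pairs $v_j$, $v_{\bar\jmath}=\overline{v_j}$, with
$$\lambda_j=x_j>0\,,\qquad\lambda_{\bar\jmath}=-x_j\,,\qquad\sum_j x_j^2=1\,.$$

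\begin{lem}\label{grad2}
One has $\cG\geq 0$.
\end{lem}
\begin{proof}
Since $\langle\nabla\omega,\nabla(|\omega|^2\omega)\rangle=|\nabla\omega|^2+2|X|^2$ at our point, we have $\cG=\cG_0-\frac25|X|^2$, with
$$\cG_0=\alpha\,|\nabla\omega|^2-\beta\,\langle\nabla\omega,\nabla(\omega^3)\rangle+\sum_{i,j,k}\nabla_iT_{jk}\nabla_jT_{ik}\,.$$
Extend all tensors complex multilinearly, and put $t_{cab}=(\nabla_{v_c}\omega)(v_a,v_b)$. Differentiating $\omega^2$ and $\omega^3$ gives
\begin{align*}
(\nabla_{v_c}T)(v_a,v_b)&=\sqrt{-1}\,(\lambda_a-\lambda_b)\,t_{cab}\,,\\
-(\nabla_{v_c}\omega^3)(v_a,v_b)&=(\lambda_a^2-\lambda_a\lambda_b+\lambda_b^2)\,t_{cab}\,.
\end{align*}
The scalar product of two real tensors is the Hermitian product of their components in the basis $(v_a)$. Hence $\cG_0$ is a sum of terms $G_{abc}$, one for each unordered triple of indices, repetitions being allowed. We examine these terms in turn.

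Suppose first that an index is repeated. Then $G_{aaa}=0$ and, for $b\neq a$,
$$G_{aab}=\big(\alpha+\beta(\lambda_a^2-\lambda_a\lambda_b+\lambda_b^2)+(\lambda_a-\lambda_b)^2\big)\,|t_{aab}|^2\geq 0\,.$$
In particular
\begin{equation}\label{own}
G_{cj\bar\jmath}\geq 5\,x_j^2\,|t_{cj\bar\jmath}|^2\qquad\mbox{if }c\in\{j,\bar\jmath\}\,.
\end{equation}

Let now $a,b,c$ be distinct. Write
$$(\nu_1,\nu_2,\nu_3)=(\lambda_a,\lambda_b,\lambda_c)\,,\qquad(t_1,t_2,t_3)=(t_{abc},t_{bca},t_{cab})\,.$$
Then $t_1+t_2+t_3=0$, because $d\omega=0$. Set $d_1=\nu_2-\nu_3$, $q_1=\nu_2^2-\nu_2\nu_3+\nu_3^2$, and define $d_2,d_3,q_2,q_3$ cyclically. We have
\begin{equation}\label{triple}
G_{abc}=\sum_l(\alpha+\beta q_l)\,|t_l|^2+\Big|\sum_l d_lt_l\Big|^2-\sum_l d_l^2\,|t_l|^2\,.
\end{equation}
The coefficients are real, so it is enough to estimate this form for real $t_l$.

Assume that $\{a,b,c\}$ contains no pair $\{j,\bar\jmath\}$. Then $\sum_l\nu_l^2\leq 1$. Put
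$$\sigma=\sum_l\nu_l^2-\tfrac13\Big(\sum_l\nu_l\Big)^2\leq 1\,,\qquad\ell=\sum_l\nu_lt_l\,,\qquad|t|^2=\sum_l t_l^2\,.$$
On the plane $t_1+t_2+t_3=0$ one has $\ell^2\leq\sigma|t|^2$ and
$$\sum_l d_l^2t_l^2=\tfrac32\,\sigma|t|^2-\ell^2\,,\qquad\Big(\sum_l d_lt_l\Big)^2=3\,\sigma|t|^2-3\,\ell^2\,.$$
(Each side is a quadratic form in $\nu\in\mathbb{R}^3/\mathbb{R}(1,1,1)$, so these identities need only be checked on the three coordinate vectors.) As $q_l\geq\frac34d_l^2$, we get
$$G_{abc}\geq\alpha|t|^2-\Big(\frac12-\frac{3\beta}{8}\Big)\sigma|t|^2+\Big(2+\frac{3\beta}{4}\Big)\big(\sigma|t|^2-\ell^2\big)\geq\Big(\frac{3}{10}-\frac{19}{80}\Big)|t|^2\geq 0\,.$$

Assume finally that $(a,b)=(j,\bar\jmath)$ and $c\notin\{j,\bar\jmath\}$. Put $x=x_j$ and $\lambda=\lambda_c$, so that $x^2+\lambda^2\leq 1$. Write $t_3=e$, $t_1=u-e/2$, $t_2=-u-e/2$. Using $\alpha+\beta=1$, formula (\ref{triple}) becomes
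\begin{align*}
G_{cj\bar\jmath}={}&2\big(\alpha(1-x^2)+(1+\beta)\lambda^2\big)\,u^2-2(\beta+4)\,x\lambda\,ue\\
&+\tfrac12\big(\alpha(3-\lambda^2)+(7\beta+9)x^2\big)\,e^2\,.
\end{align*}
The coefficient of $u^2$ is at least $4\lambda^2$, and $\frac14(\beta+4)^2\leq\frac12(7\beta+9)$. Completing the square, we obtain
\begin{equation}\label{other}
G_{cj\bar\jmath}\geq\tfrac{\alpha}{2}\,(3-\lambda_c^2)\,|t_{cj\bar\jmath}|^2\qquad\mbox{if }c\notin\{j,\bar\jmath\}\,.
\end{equation}

So all the terms $G_{abc}$ are nonnegative, and it remains to absorb $\frac25|X|^2$. We have $|X(v_c)|=|\sum_j x_j\,t_{cj\bar\jmath}|$. The sum of the $x_j^2$ over the $j$ with $c\notin\{j,\bar\jmath\}$ is $1-\lambda_c^2$. By (\ref{own}), (\ref{other}) and the Cauchy--Schwarz inequality,
$$|X(v_c)|^2\leq\Big(\frac15+\frac{2\,(1-\lambda_c^2)}{\alpha\,(3-\lambda_c^2)}\Big)\sum_j G_{cj\bar\jmath}\leq\Big(\frac15+\frac{20}{9}\Big)\sum_j G_{cj\bar\jmath}\leq\frac52\sum_j G_{cj\bar\jmath}\,.$$
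Distinct pairs $(c,j)$ give distinct unordered triples. Summing over $c$ therefore yields $|X|^2\leq\frac52\,\cG_0$.
\end{proof}

We turn to the curvature term.

\begin{lem}\label{curv2}
The form $\cQ$ is nonnegative and nonzero. If $n\geq 8$, then
$$\tr\cQ\geq\Big(\frac{7n}{4}-6\Big)\,\lambda_{\max}(\cQ)\,.$$
\end{lem}
\begin{proof}
As an operator on skew matrices, $\cQ=-\mathrm{ad}_\omega\,\mathrm{ad}_Y+\mathrm{ad}_T^2$. It is diagonal in the basis $v_a\wedge v_b$, with eigenvalues
\begin{align*}
w_{ab}&=(\lambda_a+\lambda_b)\big(\alpha(\lambda_a+\lambda_b)+\beta(\lambda_a^3+\lambda_b^3)\big)+(\lambda_a^2-\lambda_b^2)^2\\
&=(\lambda_a+\lambda_b)^2\,\big(\alpha+\beta(\lambda_a^2-\lambda_a\lambda_b+\lambda_b^2)+(\lambda_a-\lambda_b)^2\big)\,.
\end{align*}
They are nonnegative, and not all zero since $n\geq 3$. Let $z=\sum_j x_j^4$. As $\sum_a\lambda_a=0$, $\sum_a\lambda_a^2=2$ and $\sum_a\lambda_a^4=2z$,
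\begin{equation}\label{trace}
\tr\cQ=2(n-2)(\alpha+\beta z)+2nz-4=\frac{3n-26+(17n-14)\,z}{5}\,.
\end{equation}
Fix $a\neq b$ with $w_{ab}\neq 0$. Then $\{a,b\}$ is not a pair $\{j,\bar\jmath\}$, so the numbers $s=\lambda_a^2+\lambda_b^2$ and $t=2\lambda_a\lambda_b$ satisfy $|t|\leq s\leq 1$. In these variables
$$w_{ab}=\tfrac{1}{20}\,(s+t)(6+34s-27t)\,,\qquad\lambda_a^4+\lambda_b^4=s^2-\tfrac12t^2\,.$$
There are at most $(n-2)/2$ pairs $\{j,\bar\jmath\}$ containing neither $a$ nor $b$, and the corresponding $x_j^2$ have sum $1-s$. Hence
$$z\geq s^2-\tfrac12t^2+\frac{2\,(1-s)^2}{n-2}\,.$$
Insert this in (\ref{trace}), and use $17n-14\geq 17(n-2)$ for the last term. This gives
$$\tr\cQ-\Big(\frac{7n}{4}-6\Big)\,w_{ab}\geq\frac{n-8}{80}\,F_1+\frac15\,F_2\,,$$
where
\begin{align*}
F_1&=53\,t^2-(42+49s)\,t+34s^2-42s+48\,,\\
F_2&=88s^2-80s+32-7t^2-14st-12t\,.
\end{align*}
The discriminant of $F_1$ with respect to $t$ is $-4807s^2+13020s-8412$. It increases on $[0,1]$ and equals $-199$ at $s=1$, so $F_1>0$. Since $|t|\leq s$, we have $F_2\geq 67s^2-92s+32$, which is positive because its discriminant is $-112$.
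\end{proof}

Suppose now that $R$ is $(\frac{7n}{4}-6)$-positive. By (\ref{weight}) and the two lemmas, the integrand in (\ref{int}) is positive wherever $\omega\neq 0$, and it vanishes elsewhere. So every harmonic $2$-form is zero, which proves Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th2}}

The degrees $3$ and $4$ are also treated with (\ref{int}), this time with
$$Y=|\omega|^2\,\omega\,,\qquad\gamma=1/p\,.$$
As before, we work at a point where $|\omega|=1$.

\begin{lem}\label{gradp}
With this choice, $\cG\geq 0$.
\end{lem}
\begin{proof}
Let $S$ be a symmetric matrix with $\|S\|=1$, and with positive and negative parts $S_\pm$. The eigenvalues of $\wh S$ on $\Lambda^pV$ are sums of $p$ eigenvalues of $S$. So they lie in $[-m_-,m_+]$, where $m_\pm=\sqrt p\,\|S_\pm\|$. Write $\wh S\omega=m\,\omega+\varphi$ with $\varphi\perp\omega$. Since $(m_+-\wh S)(\wh S+m_-)\geq 0$, we have $|\varphi|^2\leq(m_+-m)(m+m_-)$, hence
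$$\tfrac12m^2+|\varphi|^2\leq m_+m_-+m\,(m_+-m_-)-\tfrac12m^2\leq\tfrac12(m_+^2+m_-^2)=\tfrac p2\,.$$
Now $\tr(S\,\nabla_iT)=2\langle\wh S\omega,\nabla_i\omega\rangle=2mX_i+2\langle\varphi,\nabla_i\omega-X_i\omega\rangle$. The Cauchy--Schwarz inequality gives
$$\big(\tr(S\,\nabla_iT)\big)^2\leq 4\,\big(\tfrac12m^2+|\varphi|^2\big)\big(2X_i^2+|\nabla_i\omega-X_i\omega|^2\big)\leq 2p\,\big(|\nabla_i\omega|^2+X_i^2\big)\,.$$
As $S$ is arbitrary, $\|\nabla_iT\|^2$ satisfies the same bound. Expanding the inequality $\sum(\nabla_iT_{jk}+\nabla_jT_{ki}+\nabla_kT_{ij})^2\geq 0$, we get
$$\sum_{i,j,k}\nabla_iT_{jk}\nabla_jT_{ik}\geq-\tfrac12\sum_i\|\nabla_iT\|^2\geq-p\,\big(|\nabla\omega|^2+|X|^2\big)\,.$$
Since $\langle\nabla\omega,\nabla Y\rangle=|\nabla\omega|^2+2|X|^2$, it follows that $\cG\geq(1-\frac1p)\,|X|^2$.
\end{proof}

\begin{lem}\label{curvp}
The form $\cQ$ is nonnegative and nonzero. If $p\in\{3,4\}$ and $n\geq 80$, then $\tr\cQ\geq n\,\lambda_{\max}(\cQ)$.
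\end{lem}
\begin{proof}
We have $\cQ=Q+\frac1p\,Q_T$, where $Q(\xi)=|\wh\xi\omega|^2$. Both forms are nonnegative, and
$$\tr Q=p(n-p)\,,\qquad\tr Q_T=n\|T\|^2-p^2\,,\qquad\lambda_{\max}(Q_T)\leq 1\,.$$
Let $\lambda=\lambda_{\max}(Q)$ be attained at $\xi=\sum_j x_j\,e_{2j-1}\wedge e_{2j}$, where $\sum x_j^2=1$ and the orthonormal basis is suitably chosen. Let $\eta_j$ be the derivation defined by $e_{2j-1}\wedge e_{2j}$. The $\eta_j$ are skew and commute. The operator $\Pi_j=-\eta_j^2$ is the orthogonal projection onto the span of the monomials containing exactly one of $e_{2j-1},e_{2j}$. In particular $\sum_j\Pi_j\leq p$ on $\Lambda^pV$.

Put $\pi_{ij}=\langle\Pi_i\Pi_j\omega,\omega\rangle$. The symmetric operator $\eta_i\eta_j$ has square $\Pi_i\Pi_j$, so $|\langle\eta_i\omega,\eta_j\omega\rangle|\leq\pi_{ij}$. Moreover $\pi_{ij}\leq\pi_{ii}$ and $\sum_j\pi_{ij}\leq p\,\pi_{ii}$. Therefore
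$$\lambda^2\leq\sum_{i,j}\pi_{ij}^2\leq p\sum_i\pi_{ii}^2\,.$$
On the one hand $\sum\pi_{ii}^2\leq\sum\pi_{ii}\leq p$. On the other hand $\pi_{ii}\leq T_{2i-1,2i-1}+T_{2i,2i}$, so $\sum\pi_{ii}^2\leq 2\|T\|^2$. Thus $\lambda\leq p$ and $\|T\|^2\geq\lambda^2/2p$, and we find
$$\tr\cQ-n\,\lambda_{\max}(\cQ)\geq n\Big(p-\lambda+\frac{\lambda^2}{2p^2}-\frac1p\Big)-p(p+1)\geq n\Big(\frac12-\frac1p\Big)-p(p+1)\,.$$
The last expression is nonnegative for $p=3$, $n\geq 72$, and for $p=4$, $n\geq 80$.
\end{proof}

In the remaining degrees a pointwise estimate is enough. Its proof applies two standard devices of many-body theory to an extremal form: the positivity of the square of a cubic Clifford element, and the positivity of a double commutator in a ground state.

\begin{lem}\label{alg}
Every curvature operator $R$ satisfies $K(R)\geq-4\tr R_-$ on $\Lambda^*V$.
\end{lem}
\begin{proof}
Suppose not. Then, for some small $\delta>0$,
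$$\kappa:=\max\ \frac{-\langle K(R)\omega,\omega\rangle}{\tr R_-+\delta\tr R_+}>4\,,$$
where the maximum is over nonzero curvature operators $R$ and unit vectors $\omega\in\Lambda^*V$. It exists by homogeneity and compactness. Fix a maximizing pair. Then $\omega$ is an eigenvector of $K=K(R)$ for its lowest eigenvalue $E<0$ on $\Lambda^*V$, and we may take $\omega$ of pure degree. Write $R=\sum r_a\,\xi_a\otimes\xi_a$ and $Q(\xi)=|\wh\xi\omega|^2$, and set
$$\rho=\Ric(R)\,,\qquad\rho_\pm=\Ric(R_\pm)\,,\qquad D=\kappa\,(\rho_-+\delta\rho_+)\,,\qquad A=\rho+D\,.$$
As $\kappa>4$, we have $A\geq\rho_++3\rho_-$. As $E<0$, we have $R_-\neq 0$. So
\begin{equation}\label{theta}
\theta:=\tr(A\rho_-)\geq\tr(\rho_+\rho_-)+3\,\|\rho_-\|^2>0\,,\qquad\tr(AD)\geq\kappa\,\theta\,.
\end{equation}

\medskip\noindent\emph{Step 1: variation of $R$.} For a symmetric matrix $S$, let $\xi^S=S\xi+\xi S$ and
$$R_S=\tfrac12\sum_a r_a\,(\xi_a^S\otimes\xi_a+\xi_a\otimes\xi_a^S)\,.$$
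With $g=1+tS$, the operator $R^g=\sum r_a\,(g\xi_ag)\otimes(g\xi_ag)$ satisfies the Bianchi identity. So does its derivative $2R_S$ at $t=0$, and $\tr R_S=\tr(S\rho)$. The operator $R^g$ is the difference of the nonnegative operators $(R_+)^g$ and $(R_-)^g$, whose traces are at least those of $(R^g)_+$ and $(R^g)_-$. Hence
$$\langle K(R^g)\omega,\omega\rangle+\kappa\,\big(\tr(R_-)^g+\delta\tr(R_+)^g\big)\geq 0\,,$$
with equality at $t=0$. Differentiating at $t=0$ gives
\begin{equation}\label{stat}
\langle K(R_S)\omega,\omega\rangle=\langle R_S,Q\rangle=-\tr(SD)\,.
\end{equation}

\medskip\noindent\emph{Step 2: the two spin representations.} Let $c(v)=\ep(v)-\iota(v)$, $c'(v)=\ep(v)+\iota(v)$, and
$$L_\xi=-\tfrac14\sum_{i,j}\xi_{ij}\,c(e_i)c(e_j)\,,\qquad L'_\xi=\tfrac14\sum_{i,j}\xi_{ij}\,c'(e_i)c'(e_j)\,.$$
These are commuting representations of $\mathfrak{so}(n)$ by skew operators, and $L'_\xi$ commutes with every $c(v)$. One has $L_\xi+L'_\xi=\wh\xi$, while $L'_\xi-L_\xi$ changes the degree by $\pm2$. Since $\omega$ has pure degree, it follows that
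$$\Gamma(\xi,\zeta):=\langle L_\xi\omega,L_\zeta\omega\rangle=\langle L'_\xi\omega,L'_\zeta\omega\rangle\,,\qquad\langle L_\xi\omega,L'_\zeta\omega\rangle=\big(\tfrac12Q-\Gamma\big)(\xi,\zeta)\,.$$
By the Bianchi identity, the Casimir type element $-\sum r_aL_{\xi_a}^2$ is the scalar $\frac14\tr R$, as in the formulas of A.~Lichnerowicz \cite{Lic} and R.~Parthasarathy \cite{Par}. The same holds for any curvature operator $R'$, so $\langle R',\Gamma\rangle=\frac14\tr R'$. We apply this to $R_S$ and to $R^2+R^\#$, where
$$R^\#=\tfrac12\sum_{a,b}r_ar_b\,[\xi_a,\xi_b]\otimes[\xi_a,\xi_b]\,.$$
Indeed $R^2+R^\#$ is a curvature operator of trace $\frac12\|\rho\|^2$, see \cite{Ham,BW}.

For any two matrices $Z,Z'$, the Clifford relations give
$$-\sum_i c(Ze_i)\,c(Z'e_i)=\tr(ZZ'^T)+2\,L_{ZZ'^T-Z'Z^T}\,.$$
Put $\Phi_i=\sum_a r_a\,c(\xi_ae_i)\,L'_{\xi_a}\omega$. Then
\begin{align*}
\sum_i|\Phi_i|^2&=2\,\langle R^2,\Gamma\rangle-\sum_{a,b}r_ar_b\,\langle L_{[\xi_a,\xi_b]}\omega,L'_{[\xi_a,\xi_b]}\omega\rangle\\
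&=2\,\langle R^2+R^\#,\Gamma\rangle-\langle R^\#,Q\rangle=\tfrac14\|\rho\|^2-\langle R^\#,Q\rangle\,.
\end{align*}
For symmetric $S$ we get in the same way, using (\ref{stat}),
$$\sum_i\langle c(Se_i)\omega,\Phi_i\rangle=2\sum_a r_a\,\langle L_{\xi_a^S}\omega,L'_{\xi_a}\omega\rangle=\langle R_S,Q-2\Gamma\rangle=-\tr\big(S(D+\tfrac12\rho)\big)\,.$$
Take $S=D+\frac12\rho$. Since $\sum_i|c(Se_i)\omega|^2=\|S\|^2$, the Cauchy--Schwarz inequality gives $\|S\|^2\leq\sum_i|\Phi_i|^2$, that is, $\tr(AD)\leq-\langle R^\#,Q\rangle$. Dropping the terms with $r_ar_b\geq 0$ and using (\ref{theta}), we obtain
\begin{equation}\label{first}
\kappa\,\theta\leq\sum_{r_a<0<r_b}|r_a|\,r_b\;Q([\xi_a,\xi_b])\,.
\end{equation}

\medskip\noindent\emph{Step 3: variation of $\omega$.} Let $B_\xi^*$ be the exterior product by the $2$-form $\xi$, and $B_\xi$ its adjoint. By the Bianchi identity, every curvature operator satisfies
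\begin{equation}\label{normal}
K(R)=\wh{\Ric(R)}-2\sum_a r_a\,B_{\xi_a}^*B_{\xi_a}\,.
\end{equation}
We have the commutation relations
$$[\wh Z,B_\xi^*]=B^*_{Z\xi+\xi Z^T}\,,\qquad[B_\zeta,B_\xi^*]=J_{\xi,\zeta}:=\langle\xi,\zeta\rangle+\wh{\xi\zeta}\,,$$
and $J_{\xi,\zeta}^*=J_{\zeta,\xi}$. Fix $\xi$, and let $H=\xi\xi^T$. Then $[B_\xi,J_{\xi,\zeta}]=-B_{\zeta^H}$, so
\begin{align*}
[B_\xi,[K,B_\xi^*]]={}&\tr(\rho H)-\wh{\rho H}-\wh{\xi\rho\xi^T}\\
&-2\sum_b r_b\,J_{\xi_b,\xi}J_{\xi,\xi_b}+2\sum_b r_b\,B_{\xi_b}^*B_{\xi_b^H}\,.
\end{align*}
The quadratic form of the left side is nonnegative at $\omega$, being equal to
$$\langle(K-E)B_\xi^*\omega,B_\xi^*\omega\rangle+\langle(K-E)B_\xi\omega,B_\xi\omega\rangle\,.$$
To evaluate the right side, write $\langle Z\rangle=\langle\wh Z\omega,\omega\rangle$. We have
$$\Ric(R_H)=\tfrac12(H\rho+\rho H)+\sum_b r_b\,\xi_bH\xi_b^T\,.$$
So (\ref{stat}), and (\ref{normal}) applied to $R_H$, give
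$$2\sum_b r_b\,\langle B_{\xi_b}\omega,B_{\xi_b^H}\omega\rangle=\tr(HD)+\langle\rho H\rangle+\sum_b r_b\,\langle\xi_bH\xi_b^T\rangle\,.$$
Computing $[J_{\xi_b,\xi},J_{\xi,\xi_b}]$ gives
$$\sum_b r_b\,\big(|J_{\xi,\xi_b}\omega|^2-|J_{\xi_b,\xi}\omega|^2\big)=\sum_b r_b\,\langle\xi_bH\xi_b^T\rangle-\langle\xi\rho\xi^T\rangle\,.$$
Altogether,
$$\sum_b r_b\,\big(|J_{\xi,\xi_b}\omega|^2+|J_{\xi_b,\xi}\omega|^2\big)\leq\tr(A\,\xi\xi^T)\,.$$
Take $\xi=\xi_a$, multiply by $|r_a|$, and sum over the $a$ with $r_a<0$. The right side becomes $\theta$. Since $\wh{[\xi,\zeta]}=J_{\xi,\zeta}-J_{\zeta,\xi}$, we also have $Q([\xi,\zeta])\leq 2\,(|J_{\xi,\zeta}\omega|^2+|J_{\zeta,\xi}\omega|^2)$. So (\ref{first}) yields
\begin{equation}\label{second}
(\kappa-2)\,\theta\leq 4\sum_{r_a,\,r_b<0}r_ar_b\,|J_{\xi_a,\xi_b}\omega|^2\,.
\end{equation}

\medskip\noindent\emph{Step 4: the negative part.} For $r_a<0$, put $\zeta_a=|r_a|^{1/2}\xi_a$, and let
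$$U_{ab}=\sum_i\ep(\zeta_ae_i)\,\iota(\zeta_be_i)\,,\qquad O_{ij}=\sum_a\ep(\zeta_ae_i)\,\iota(\zeta_ae_j)\,.$$
Then $J_{\zeta_a,\zeta_b}=\langle\zeta_a,\zeta_b\rangle-U_{ab}$ and $O_{ji}=O_{ij}^*$. Move the exterior products to the left in $\sum U_{ab}U_{ba}$ and in $\sum O_{ij}O_{ji}$. The two quartic terms are opposite, so
$$\sum_{a,b}U_{ab}U_{ba}+\sum_{i,j}O_{ij}O_{ji}=\wh W+2\sum_{a,b}\langle\zeta_a,\zeta_b\rangle\,U_{ab}\,,\qquad W=\sum_a\zeta_a\,\rho_-\,\zeta_a^T\,.$$
The matrix $W$ is nonnegative, hence $\wh W\leq\tr W=\|\rho_-\|^2$. It follows that
\begin{equation}\label{third}
\sum_{a,b}J_{\zeta_a,\zeta_b}J_{\zeta_b,\zeta_a}=\tr(R_-^2)+\wh W-\sum_{i,j}O_{ij}O_{ij}^*\leq\tr(R_-^2)+\|\rho_-\|^2\,.
\end{equation}
Finally, skew matrices satisfy $|\langle\xi\zeta\xi^T,\zeta\rangle|\leq\frac12\tr(\xi\xi^T\zeta\zeta^T)$, by the Cauchy--Schwarz inequality. So (\ref{bianchi}) gives
$$\tr(R_-^2)=-\sum_a\langle R(\zeta_a),\zeta_a\rangle\leq\tfrac12\tr\big((\rho_++\rho_-)\,\rho_-\big)\,.$$
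With (\ref{second}), (\ref{third}) and (\ref{theta}), we arrive at
$$(\kappa-2)\,\theta\leq 2\tr(\rho_+\rho_-)+6\,\|\rho_-\|^2\leq 2\,\theta\,,$$
which contradicts $\kappa>4$.
\end{proof}

We can now prove Theorem~\ref{th2}. Passing to the orientation cover does not decrease the Betti numbers, so we may assume that $M$ is oriented. By Poincar\'e duality it is then enough to consider $2\leq p\leq n/2$.

For $p=2$, Theorem~\ref{th1} applies, since $n\leq\frac{7n}{4}-6$. For $p=3,4$, Lemmas~\ref{gradp} and~\ref{curvp} and (\ref{weight}) show that the integrand in (\ref{int}) is positive wherever $\omega\neq 0$, so every harmonic $p$-form vanishes. For $5\leq p\leq n/2$, let $\mu$ be as in (\ref{kpos}) with $k=n$, and apply Lemma~\ref{alg} to $R-\mu\,\mathrm{Id}$. On $p$-forms,
$$K(R)\geq\mu\,p(n-p)-4\tr(R-\mu\,\mathrm{Id})_->\mu\,\big(5(n-5)-4n\big)>0\,,$$
and $b_p=0$ by Bochner's argument.

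Conversely, the sphere and $S^1\times S^{n-1}$ have $n$-positive curvature operator. The $n$-positive operators form an open convex $\mathrm{O}(n)$-invariant cone containing the curvature operator of $S^{n-1}\times\mathbb{R}$. By \cite{Hoe}, the class of manifolds satisfying such a condition is closed under connected sums. So every sequence $(1,b,0,\ldots,0,b,1)$ occurs. \qed

\end{document}
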